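\documentclass[12pt,oneside,reqno]{article}
\usepackage[width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dw}{d_{\mathrm W}}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\PN}{\mathbb P_N}
\newcommand{\law}{\mathscr L}
\newcommand{\He}{\mathrm{He}}
\newcommand{\bx}{\mathbf x}
\newcommand{\Ws}{W^{\star}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}

\begin{document}

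\title{\bf\large STEIN'S METHOD AND EXACT RATES FOR MANY INTERACTING WORLDS AT EVERY ENERGY LEVEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the many interacting worlds theory of \citet{HDW}, a quantum state is approximated by $N$ classical ``worlds.'' \citet{MPS} attached a recursion for the particle positions to each energy level $k$ of the harmonic oscillator, and for $k=1$ proved convergence to the two-sided Maxwell law at Wasserstein rate $O(\sqrt{(\log N)/N})$. We analyse the recursion for every $k$. Its solutions include the minimizers of a discrete free energy. These converge to the quantum position law with Wasserstein error $N^{-1}\sqrt{(\log N)/2}+O(1/N)$, which no $N$ points can improve by more than $O(1/N)$. We also find the exact asymptotics in Kolmogorov distance and in Wasserstein distances of all higher orders, answering a question of \citet{CT}. For $k\ge2$ the recursion has solutions with other limits, all of which we identify, and for large $N$ no solution minimizes the proposed Hamiltonian. The main tool is a generalized zero-bias bound that contains no singular terms.
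\end{abstract}

\section{Introduction}

The many interacting worlds (MIW) theory of \citet{HDW} replaces the wave function by finitely many classical worlds that repel one another. For the ground state of the harmonic oscillator, it puts the particle at positions $x_1>\dots>x_N$ with $x_{n+1}=x_n-(x_1+\dots+x_n)^{-1}$. \citet{ML} proved that the empirical distribution $\PN$ of these positions is asymptotically standard Gaussian.

At energy level $k$, quantum theory prescribes the position density $p_k=b\varphi$. Here $\varphi$ is the standard normal density, $b=\He_k^2/k!$, and $\He_k$ is the probabilist's Hermite polynomial. \citet{MPS} proposed a Hamiltonian $H_b$ for this level, together with the recursion
\begin{equation}\label{rec}
B(x_{n+1})=B(x_n)-\Big(\sum_{i=1}^n\frac{x_i}{b(x_i)}\Big)^{-1},\qquad B(x)=\int_0^xb(t)\,dt .
\end{equation}
Their main theorem concerns $k=1$. It bounds the Wasserstein distance from a random variable $W$ to the two-sided Maxwell law by four expectations involving a generalized zero-bias coupling $(W,\Ws)$, two of them singular at the origin. The resulting rate for \eqref{rec} is $O(\sqrt{(\log N)/N})$. For $k\ge2$ they left open both convergence to $p_k$ and whether \eqref{rec} minimizes $H_b$, and reported numerical support for each.

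There have been three advances since. For $k=0$, \citet{CT} showed that the Wasserstein distance has order $\sqrt{\log N}/N$, with constants $1/2$ and $16$ in the lower and upper bounds, and that the Kolmogorov distance lies between $1/(2N)$ and $55/N$. They posed Wasserstein distances of order greater than one as an open problem. \citet{MS} obtained Wasserstein bounds for functions $b$ that vanish at most at the origin, and evaluated them numerically to find rates for the radial cases $b\propto|x|^{d-1}$. \citet{LS} reached every $p_k$, with the Wasserstein upper bound $O(\sqrt{\log N}/N)$. They used a different recursion, in which the number of points between consecutive zeros of $p_k$ is prescribed in advance, and they asked for lower bounds and for results in other distances.

In this article we settle the two questions about \eqref{rec} for all $k$, and we replace rates by exact asymptotics. The recursion is the critical point equation of the free energy
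\begin{equation}\label{free}
\cF(\bx)=\sum_{n=1}^N\frac{x_n^2}{2}-\sum_{n=1}^{N-1}\log\big(B(x_n)-B(x_{n+1})\big).
\end{equation}
Let $\mu$ be the law with density $p_k$. We show that every minimizer of $\cF$ over symmetric configurations solves \eqref{rec} and satisfies
\[
\dw(\PN,\mu)=\frac{\sqrt{(\log N)/2}+O(1)}{N},\qquad \dk(\PN,\mu)\asymp\frac1N,\qquad d_2(\PN,\mu)^2\sim\frac{\log2\pi-\gamma}{N\log N}.
\]
Here $d_2$ is the quadratic Wasserstein distance and $\gamma$ is Euler's constant. For $k\le1$ the same holds for every symmetric solution, and $N\dk(\PN,\mu)\to e^{-\gamma}$. As far as we know, these constants are new even for $k=0$. The radial recursions are covered too.

For $k\ge2$ a selection rule such as minimizing $\cF$ is indispensable. The limits of symmetric solutions of \eqref{rec} fill a simplex of dimension $\lfloor k/2\rfloor$, of which $\mu$ is one vertex. The Hamiltonian cannot make the selection: its minimizers do not converge to $\mu$, and for large $N$ they do not solve \eqref{rec}.

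Our proofs rest on a strengthening of the main theorem of \citet{MPS}. For the Maxwell law it reads $\dw\le3\,\IE|W-\Ws|$, and it extends to every $k$ and to the Kolmogorov distance. It combines two existing ideas. Like \citet{CT}, we evaluate the Stein equation at $\Ws$ instead of $W$. Like \citet{LS}, we solve it separately between consecutive zeros of the density. For $k=0$ the Wasserstein bound goes back to \citet{G}.

Section 2 discusses the Hamiltonian and the free energy. Section 3 recalls the generalized zero-bias transformation and states the main results. Section 4 studies the Stein equation and supplies the proofs. Results of \citet{MPS} are numbered as in their arXiv preprint.

\section{Interworld potentials and free energy}

We work with any \emph{baseline} of the form
\[
b(x)=|x|^\kappa P(x),\qquad \kappa\ge0,\quad P\text{ an even non-negative polynomial},
\]
normalized so that $p=b\varphi$ is a probability density. Let $\mu$ be the corresponding law. Unless we say otherwise, constants $C$ depend only on $b$. The positive zeros of $b$, called \emph{nodes}, are $z_1>\dots>z_r$; for $p_k$ we have $r=\lfloor k/2\rfloor$. Put $z_0=\infty$, $z_{r+1}=0$ and $I_j=(z_{j+1},z_j)$ for $0\le j\le r$.

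A \emph{configuration} is a sequence $x_1>\dots>x_N$ with $N\ge2$ and $x_n=-x_{N+1-n}$. If $b(0)=0$ we always take $N$ even. Write
\[
S_n=\frac1{B(x_n)-B(x_{n+1})}\quad(1\le n<N),\qquad S_0=S_N=0 .
\]
The interval $[x_{n+1},x_n)$ is the $n$th \emph{gap}. A \emph{solution} is a configuration with all $b(x_n)>0$ that satisfies \eqref{rec} for $1\le n<N$. Equivalently,
\begin{equation}\label{rec2}
S_n-S_{n-1}=x_n/b(x_n),\qquad 1\le n\le N .
\end{equation}

For particles at rest, the Hamiltonian of \citet{MPS} is
\[
H_b(\bx)=\sum_{n=1}^Nx_n^2+\sum_{n=1}^Nb(x_n)^2(S_n-S_{n-1})^2 .
\]
Completing the square and summing by parts gives
\[
H_b(\bx)=\sum_{n=1}^N\big(x_n-b(x_n)(S_n-S_{n-1})\big)^2+2\sum_{n=1}^{N-1}\frac{x_nb(x_n)-x_{n+1}b(x_{n+1})}{B(x_n)-B(x_{n+1})}.
\]
The first sum is $|\nabla\cF|^2$. If $b\propto|x|^\kappa$, the second sum is constant, so solutions minimize $H_b$. This is no longer so at higher energy levels, as we prove in Section \ref{sec:ham}.

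\begin{proposition}\label{prop:ham}
Let $b=\He_k^2/k!$ with $k\ge2$, and let $H_N^{\min}$ be the infimum of $H_b$ over configurations. For all large $N$, every solution $\bx$ satisfies $H_N^{\min}\le0.9\,H_b(\bx)$. Moreover, the empirical distributions of configurations with $H_b\le H_N^{\min}+o(N)$ cannot converge weakly to $\mu$.
\end{proposition}

We therefore turn to $\cF$. Discrete entropies of this kind are familiar from Lagrangian schemes for diffusion equations; see \citet{MO}. It will be useful to allow weights. Let $w=(w_0,\dots,w_r)$ be non-negative with $2\sum_jw_j\mu(I_j)=1$. We regard $w$ as the even function equal to $w_j$ for $z_{j+1}<|x|\le z_j$, with $w(0)=w_r$. Let $\mu_w$ be the law with density $wp$, and put
\[
\cW=\{w:\ w_0\le w_1\le\dots\le w_r\}.
\]
The laws $\mu_w$ with $w\in\cW$ form a simplex. Its vertices are $\mu$ conditioned on $(-z_j,z_j)$, for $0\le j\le r$. For $w\in\cW$ with $w_0>0$, define
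\[
\cF_w(\bx)=\sum_{n=1}^N\Lambda(x_n)+\sum_{n=1}^{N-1}\log S_n,\qquad\Lambda=-\log(w\varphi).
\]
When $w\equiv1$, this differs from \eqref{free} by a constant.

\begin{lemma}\label{lem:exist}
$\cF_w$ attains its minimum over configurations, and every minimizer is a solution.
\end{lemma}

\begin{proof}
The function $\Lambda$ is even, lower semicontinuous and non-decreasing in $|x|$, and it grows quadratically. Also $1/S_n\le2B(x_1)$, which grows polynomially. On a sublevel set of $\cF_w$ it follows that $x_1$ is bounded, and then that every $S_n$ is bounded. So a minimizer exists.

Take $n\le N/2$, and move $x_n$ together with its mirror image. The left derivative of $\cF_w$ is $2\{x_n-b(x_n)(S_n-S_{n-1})\}$. At a node this equals $2x_n>0$, which is impossible at a minimizer. Hence $b(x_n)>0$, the derivative is two-sided, and it vanishes. This is \eqref{rec2} for $n\le N/2$. The other indices follow from $S_{N-n}=S_n$.
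\end{proof}

\begin{remark}
Symmetry is part of our definition of a solution. Lemma 2.1 of \citet{MPS} asserts that it follows from zero mean and monotonicity, but this can fail. Take $b=x^2$ and $N=6$, and generate the sequence from $x_1>\sqrt3$ by \eqref{rec}. As $x_1\downarrow\sqrt3$, we have $x_2\downarrow0$, while $x_3,\dots,x_6$ are negative and tend to $0$. So the mean is positive. Now increase $x_1$ as long as $x_3<0$ and $S_5>0$. This must stop, because $x_3>0$ for large $x_1$. It cannot stop with $x_3\to0$, because $S_3>0$ forces $|x_3|>1/S_2$. Thus $S_5$ approaches $0$ and $x_6$ approaches $-\infty$. On the way we meet a decreasing zero-mean sequence with exactly two positive terms. We read their Corollary 3.7 as a statement about the symmetric solution, which is the one used in its proof.
\end{remark}

\section{Zero-bias transformations and rates of convergence}

The following transformation is due to \citet{MPS}, and to \citet{GR} when $b=1$.

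\begin{definition}
Let $W$ be symmetric, with $b(W)>0$ almost surely and $\sigma^2=\IE[WB(W)/b(W)]\in(0,\infty)$. We say that $\Ws$ has the \emph{$b$-generalized-zero-bias distribution} of $W$ if its density is
\[
p^\star(x)=\frac{b(x)}{2\sigma^2}\,\IE\Big[\frac{|W|}{b(W)}1_{|W|>|x|}\Big].
\]
\end{definition}

By Fubini's theorem, $p^\star$ integrates to one, and
\begin{equation}\label{zb}
\sigma^2\,\IE\Big[\frac{f'(\Ws)}{b(\Ws)}\Big]=\IE\Big[\frac{Wf(W)}{b(W)}\Big]
\end{equation}
for every odd, locally absolutely continuous $f$ with $f'/b$ essentially bounded. Our value of $\sigma^2$ is the one forced by the choice $f=B$. For $b=x^2$, the normalization $\sigma^2=1$ used by \citet{MPS} thus means $\IE W^2=3$.

Suppose that $W\sim\PN$, the empirical distribution of a solution. By \eqref{rec2}, $p^\star$ is proportional to $bS_n$ on the $n$th gap, so
\begin{equation}\label{pstar}
p^\star(x)=\frac{b(x)S_n}{N-1}\ \text{ for a.e. $x$ in the $n$th gap},\qquad\sigma^2=\frac{N-1}N .
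\end{equation}
In particular, $\Ws$ gives mass $1/(N-1)$ to each gap.

The Kolmogorov and Wasserstein distances $\dk$ and $\dw$ are the supremum norm and the $L^1$ norm of the difference of distribution functions. For $\alpha>1$, the Wasserstein distance $d_\alpha$ is the $L^\alpha(0,1)$ norm of the difference of quantile functions. Our first result improves Theorem 3.6 of \citet{MPS}.

\begin{theorem}\label{thm:stein}
Let $W$ and $\Ws$ be as in the definition, coupled in any way, and let $X\sim\mu$. Put $\delta=\max_{1\le j\le r}|\IP(|\Ws|>z_j)-\IP(|X|>z_j)|$, with $\delta=0$ if $r=0$. Then
\begin{align*}
\dw(\law(W),\mu)&\le C\big(\IE|W-\Ws|+\delta+|\sigma^{-2}-1|\,\IE|W|\big),\\
\dk(\law(W),\mu)&\le C\big(\dk(\law(W),\law(\Ws))+\delta+|\sigma^{-2}-1|\big).
\end{align*}
If $b(x)=x^2$ and $\sigma^2=1$, then
\[
\dw(\law(W),\mu)\le3\,\IE|W-\Ws|,\qquad\dk(\law(W),\mu)\le3\,\dk(\law(W),\law(\Ws)).
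\]
\end{theorem}

Let $\hat w$ be the weight vector for which $\mu_{\hat w}(I_j)=\IP(\Ws\in I_j)$ for every $j$. For a solution, with $W\sim\PN$, define the actual and the expected number of worlds to the right of $t$ by
\[
\nu(t)=\#\{n:x_n>t\},\qquad T(t)=N\mu(t,\infty).
\]
Define the \emph{nodal defect} by
\[
D_N=\max_{1\le j\le r}\big|\tfrac12+(N-1)\IP(\Ws>z_j)-T(z_j)\big|,
\]
with $D_N=0$ if $r=0$. By \eqref{pstar}, $D_N$ is within $1/2$ of $\max_j|\nu(z_j)-T(z_j)|$.

\begin{corollary}\label{cor:all}
Every solution satisfies $\dk(\PN,\mu_{\hat w})\le C/N$ and $|N\dk(\PN,\mu)-D_N|\le C$.
\end{corollary}

So a solution can only go wrong by placing the wrong number of worlds between the nodes. The next theorem shows that this does happen, and that the free energy prevents it.

\begin{theorem}\label{thm:select}
\begin{enumerate}
\item[\rm(a)] For $w\in\cW$ with $w_0>0$, every minimizer of $\cF_w$ satisfies $\dk(\PN,\mu_w)\le C_w/N$, where $C_w$ depends only on $b$ and $w$. In particular, minimizers of $\cF$ have $D_N=O(1)$.
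\item[\rm(b)] The weak limits of empirical distributions of solutions, as $N\to\infty$, are exactly the laws $\mu_w$ with $w\in\cW$.
\end{enumerate}
\end{theorem}

We can now state our main result. Let $\psi(n)=-\gamma+\sum_{i<n}1/i$ be the digamma function.

\begin{theorem}\label{thm:sharp}
Consider solutions with $N\to\infty$ and $D_N=O(1)$. This includes minimizers of $\cF$ for every baseline, and arbitrary solutions when $b\propto|x|^\kappa$. Then:
\begin{enumerate}
\item[\rm(a)] $T(x_n)\to e^{\psi(n)}$ for each fixed $n$, and $x_1=\sqrt{2\log N}+o(1)$.
\item[\rm(b)] $N\dw(\PN,\mu)=\sqrt{(\log N)/2}+O(1)$.
\item[\rm(c)] $N\dk(\PN,\mu)=\max\{e^{-\gamma},\frac12+D_N\}+o(1)$.
\item[\rm(d)] For each $\alpha>1$,
\[
d_\alpha(\PN,\mu)\sim\frac{(2c_\alpha/N)^{1/\alpha}}{\sqrt{2\log N}},\qquad c_\alpha=\int_0^\infty\big|\log s-\psi(\lceil s\rceil)\big|^\alpha ds ,
\]
and $c_2=\log2\pi-\gamma$.
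\end{enumerate}
Furthermore, the empirical distribution $\mathbb Q_N$ of any $N$ real numbers satisfies
\begin{equation}\label{lower}
N\dw(\mathbb Q_N,\mu)\ge\sqrt{(\log N)/2}-C .
\end{equation}
\end{theorem}

The bound \eqref{lower} applies in particular to the sequences of \citet{LS}. For the general theory of best approximation by $N$ equally weighted points, see \citet{XB}.

\section{The Stein equation between the nodes}

\subsection{General estimates}

Let $q_j=p/\mu(I_j)$ be the conditional density on $I_j$. Let $F_j$ be its distribution function, and put $\bar F_j=1-F_j$. For $t\in I_j$ and $x\ge0$, define
\[
h_t(x)=\big(1_{x>t}-\bar F_j(t)\big)1_{x\in I_j},\qquad
f_t(x)=-\frac{\mu(I_j)}{\varphi(x)}F_j(x\wedge t)\bar F_j(x\vee t)1_{x\in I_j}.
\]
Extend $h_t$ to an even function and $f_t$ to an odd one. This is the standard kernel form of a Stein solution (see \citealp{ERS}), restricted to $I_j$. The function $f_t\varphi$ is Lipschitz with derivative $ph_t$. Hence, almost everywhere,
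\begin{equation}\label{steineq}
\frac{f_t'(x)}{b(x)}-G_t(x)=h_t(x),\qquad\text{where }G_t(x)=\frac{xf_t(x)}{b(x)}.
\end{equation}
Set $G_t=0$ at the zeros of $b$. Then $G_t$ is even and vanishes when $|x|\notin I_j$. On $I_j$,
\[
G_t(x)=\begin{cases}-\bar F_j(t)u_j(x),&x\le t,\\-F_j(t)v_j(x),&x\ge t,\end{cases}
\qquad u_j=\frac{xF_j}{q_j},\quad v_j=\frac{x\bar F_j}{q_j}.
\]
Since $h_t$ is centred on $I_j$ itself, $f_t$ vanishes at the nodes to higher order than $b$. This is why no singularity arises.

We record some facts about the tail. With $\beta=\kappa+\deg P$, we have $b'/b=\beta/x+O(x^{-3})$ as $x\to\infty$. Repeated integration by parts gives $v_0=1+(\beta-1)x^{-2}+O(x^{-4})$. Since $v_0'=-x+(x+1/x-b'/b)v_0$, it follows that
\begin{equation}\label{tail}
v_0=1+O(x^{-2}),\qquad v_0'=O(x^{-3}),\qquad u_0'=g-v_0',
\end{equation}
where
\[
g=(x/q_0)'=\frac{1+x^2-xb'/b}{q_0}.
\]
Fix $L>z_1+1$ so large that, on $[L,\infty)$, the density $p$ is decreasing, $g\asymp x^2/q_0$, and
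\begin{equation}\label{hazard}
x/2\le q_0(x)/\bar F_0(x)\le2x .
\end{equation}
In particular, $\bar F_0(t)/\bar F_0(x)\le e^{-(t^2-x^2)/4}$ for $t\ge x\ge L$.

\begin{proposition}\label{prop:G}
Each $G_t$ is Lipschitz with $G_t(0)=0$. For almost every $x>0$,
\begin{equation}\label{Gbound}
|G_t'(x)|\le\begin{cases}C(1+x)e^{-(t^2-x^2)/4},&x<t,\\C(1+x)^{-3},&x>t.\end{cases}
\end{equation}
Consequently,
\begin{equation}\label{schur}
\sup_t\int_0^\infty|G_t'(x)|\,dx\le C,\qquad\operatorname*{ess\,sup}_x\int_0^\infty|G_t'(x)|\,dt\le C .
\end{equation}
\end{proposition}

\begin{proof}
Near the left endpoint $a$ of $I_j$, the density $q_j$ is $(x-a)^\theta$ times a positive analytic function, for some $\theta\ge0$. Thus $F_j\asymp(x-a)^{\theta+1}$, and $u_j$ is $C^1$ up to $a$ with $u_j(a)=0$. From $v_j=x/q_j-u_j$ we get $|v_j'|\le C(x-a)^{-\theta-1}\le C/F_j$ near $a$. In the same way, near a finite right endpoint, $v_j$ is $C^1$ and tends to zero, while $|u_j'|\le C/\bar F_j$.

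It follows that $G_t$ is continuous, and that $F_j|v_j'|$ and $\bar F_j|u_j'|$ are bounded on $I_j\cap(0,L]$. By monotonicity of $F_j$, this proves \eqref{Gbound} for $j\ge1$, and for $j=0$ when $t<x\le L$.

Three cases remain, all with $j=0$. If $x>\max(t,L)$, use \eqref{tail}. If $x<\min(t,L)$, use $|u_0'(x)|\le C$ and $\bar F_0(t)\le Ce^{-t^2/4}$. If $L\le x<t$, then
\[
|G_t'(x)|\le C\,\frac{\bar F_0(t)x^2}{q_0(x)}\le Cx\,\frac{\bar F_0(t)}{\bar F_0(x)}\le Cxe^{-(t^2-x^2)/4}.
\]
Integrating \eqref{Gbound} in either variable gives \eqref{schur}.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:stein}]
Let $Y\sim\mu_{\hat w}$, and put $\xi(x)=\IP(|W|>x)-\IP(|\Ws|>x)$. By the choice of $\hat w$,
\[
\IE h_t(\Ws)=\IP(|\Ws|>t)-\IP(|Y|>t).
\]
Evaluate \eqref{steineq} at $\Ws$ and apply \eqref{zb}, which is allowed because $h_t$ and $G_t$ are bounded. We obtain
\begin{align}
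\IP(|\Ws|>t)-\IP(|Y|>t)&=\sigma^{-2}\,\IE G_t(W)-\IE G_t(\Ws)\label{key}\\
&=\int_0^\infty G_t'(x)\xi(x)\,dx+(\sigma^{-2}-1)\,\IE G_t(W).\label{key2}
\end{align}
For two symmetric laws, consider the difference of the tail functions of the absolute values. Its $L^1(0,\infty)$ norm is $\dw$, and half its supremum is $\dk$. By \eqref{schur} we have $|G_t|\le C$ and $\int_0^\infty|G_t(x)|\,dt\le C|x|$. So \eqref{key2} and \eqref{schur} yield
\begin{align}
\dk(\law(\Ws),\mu_{\hat w})&\le C\dk(\law(W),\law(\Ws))+C|\sigma^{-2}-1|,\label{Kstar}\\
\dw(\law(\Ws),\mu_{\hat w})&\le C\dw(\law(W),\law(\Ws))+C|\sigma^{-2}-1|\,\IE|W|.\nonumber
\end{align}
On each $I_j$, the difference $\IP(|Y|>t)-\IP(|X|>t)$ is affine in $F_j(t)$, and it vanishes at $0$ and $\infty$. Hence $\dk(\mu_{\hat w},\mu)=\delta/2$ and $\dw(\mu_{\hat w},\mu)\le C\delta$. We finish with the triangle inequality and the bound $\dw(\law(W),\law(\Ws))\le\IE|W-\Ws|$.
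\end{proof}

\subsection{Explicit constants for the Maxwell distribution}

\begin{proof}[Proof of the second part of Theorem \ref{thm:stein}]
Here $r=0$ and $\mu_{\hat w}=\mu$. By \eqref{key2} and the triangle inequality, it suffices to prove \eqref{schur} with $C=2$. Drop the index $j=0$. Let $\Phi$ be the normal distribution function, and let $R=(1-\Phi)/\varphi$ be the Mills ratio, so that $x/(1+x^2)\le R\le1/x$. We have $q=2x^2\varphi$, $\bar F=2(x+R)\varphi$, and
\[
v=1+\frac Rx,\qquad u=\frac{\Phi-\frac12}{x\varphi}-1=\sum_{i\ge1}\frac{x^{2i}}{(2i+1)!!}.
\]
Termwise comparison with the series for $(\Phi-\frac12)/\varphi$, together with $R'=xR-1$, gives
\[
u\le\frac x{6\varphi},\qquad0\le u'\le\frac{\Phi-\frac12}\varphi,\qquad0\le-v'=\frac{R+x(1-xR)}{x^2}\le\frac{2R}{x^2}.
\]
Thus $G_t$ decreases from $0$ to $-F(t)v(t)$ and then increases to $-F(t)$. Since $F=2t\varphi u$ at the point $t$,
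\[
\int_0^\infty|G_t'(x)|\,dx=F(t)\Big(1+\frac{2R(t)}t\Big)\le1+4\varphi(t)u(t)R(t)\le\frac53 .
\]
Next, $\int_x^\infty\bar F=2\varphi(2-xR)$ and $\int_0^xF\le\|q\|_\infty x^2/2$. Therefore
\begin{align*}
\int_0^\infty|G_t'(x)|\,dt&=u'(x)\int_x^\infty\bar F-v'(x)\int_0^xF\\
&\le(2\Phi-1)(2-xR)+\|q\|_\infty R\\
&=2-R\big\{4\varphi+x(2\Phi-1)-\|q\|_\infty\big\}.
\end{align*}
The function $2\varphi+x(2\Phi-1)$ is increasing, so it is at least $2\varphi(0)$. As $\|q\|_\infty=4\varphi(0)/e<2\varphi(0)$, the term in braces is positive.
\end{proof}

\subsection{Counting the worlds between the nodes}

From now on $W\sim\PN$ for a solution. Define the sawtooth function
\[
\eta(t)=S_n\big(B(t)-B(x_{n+1})\big)-\tfrac12,\qquad x_{n+1}\le t<x_n,
\]
with $\eta=0$ outside $[x_N,x_1)$. It rises from $-1/2$ to $1/2$ across each gap $J$, and
\begin{equation}\label{saw}
\int_J\eta\,b=0,\qquad\int_J|\eta|\,b=\frac14\int_Jb .
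\end{equation}
By \eqref{pstar},
\begin{equation}\label{count}
\nu(t)-(N-1)\IP(\Ws>t)=\big(\eta(t)+\tfrac12\big)1_{t<x_1},\qquad t\ge0 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:all}]
By \eqref{count}, $\dk(\PN,\law(\Ws))\le C/N$. Also $\sigma^{-2}-1=1/(N-1)$. So \eqref{Kstar} gives the first claim. The second follows from $\dk(\mu_{\hat w},\mu)=\delta/2=(D_N+O(1))/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:select}]
In Steps 1 and 2, $\bx$ minimizes $\cF_w$ and constants may depend on $w$. By Lemma \ref{lem:exist}, Corollary \ref{cor:all} applies to $\bx$.

\medskip\noindent\underline{Step 1:} $\hat w\to w$. For any configuration, let $m_n$ be the $\mu_w$-mass of the $n$th gap. Then $m_nS_n$ is an average of $e^{-\Lambda}$ over that gap. So $\log S_n=-\log m_n-\Lambda_n$, where $\Lambda_n$ lies between the infimum and the supremum of $\Lambda$ on the closed gap. Since $\Lambda$ is even and non-decreasing in $|x|$, telescoping on each side of the origin gives
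\[
\Lambda(0)\le\cF_w+\sum_{n=1}^{N-1}\log m_n\le2\Lambda(x_1)-\Lambda(0).
\]
The configuration defined by $\mu_w(x_n,\infty)=(n-\frac12)/N$ has $m_n=1/N$ and $\Lambda(x_1)=O(\log N)$. Comparing with it, we see that the minimizer satisfies $-\sum_n\log(Nm_n)\le C\log N$. Because $\sum_nm_n\le1$, it follows that
\[
\sum_{n=1}^{N-1}\big(Nm_n-1-\log(Nm_n)\big)\le C\log N .
\]
For each $\epsilon>0$ there is a $C_\epsilon$ such that $|y-1|\le\epsilon+C_\epsilon(y-1-\log y)$ for all $y>0$. Hence $\sum_n|m_n-1/N|\to0$. So $\PN\to\mu_w$ weakly, and $\hat w\to w$ by Corollary \ref{cor:all}.

\medskip\noindent\underline{Step 2:} moving one world across the nodes. Fix a non-degenerate compact interval $K_j\subset I_j$ for each $j$. The gaps contained in $K_j$ form a block. Let $M_j$ be their number and $\theta_j$ their total $\mu$-mass. By Corollary \ref{cor:all} and Step 1, these gaps have length $O(1/N)$, and
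\begin{equation}\label{block}
\theta_j\to\mu(K_j)>0,\qquad M_j=N\hat w_j\theta_j+O(1).
\end{equation}

On $K_j$, both $b$ and $\Lambda$ are smooth and $b$ is positive. For a gap $J=[y,y')\subset K_j$ of length $O(1/N)$, Taylor expansion about the midpoint therefore gives
\[
\frac{\Lambda(y)+\Lambda(y')}2-\log\int_Jb=-\log\big(w_j\mu(J)\big)+O(N^{-2}).
\]
Call the sum of the left side over the block its energy. Then $\cF_w$ is twice the total energy of the blocks, plus terms that do not involve the interior points of the blocks or their mirror images. By Jensen's inequality, the energy of block $j$ is at least
\[
M_j\log\frac{M_j}{w_j\theta_j}-O(1/N).
\]
For a block with gaps of equal $\mu$-mass, there is equality up to $O(1/N)$.

Take $i\ne j$, and keep the endpoints of all blocks fixed. Divide block $j$ into $M_j+1$ gaps of equal $\mu$-mass, and block $i$ into $M_i-1$ such gaps. Do the same in the mirror images. The result is another configuration of $N$ points. For any $c>0$,
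\[
(M\pm1)\log\frac{M\pm1}c-M\log\frac Mc=\pm\Big(1+\log\frac Mc\Big)+O(1/M).
\]
So minimality and \eqref{block} give
\[
0\le\log\frac{M_j}{w_j\theta_j}-\log\frac{M_i}{w_i\theta_i}+O(1/N)=\log\frac{\hat w_j}{w_j}-\log\frac{\hat w_i}{w_i}+O(1/N).
\]
Exchanging $i$ and $j$, we find that all the ratios $\hat w_j/w_j$ agree up to $O(1/N)$. Both weight vectors are normalized, so $\hat w=w+O(1/N)$. Part (a) now follows from Corollary \ref{cor:all}.

\medskip\noindent\underline{Step 3:} the set of limits. By (a), each $\mu_w$ with $w\in\cW$ and $w_0>0$ is a limit of solutions. A diagonal argument covers the case $w_0=0$.

Conversely, suppose that $\PN$ converges along a sequence of solutions. Pass to a subsequence along which $\hat w\to w$. By Corollary \ref{cor:all}, both $\PN$ and $\law(\Ws)$ converge to $\mu_w$. By \eqref{rec2} and \eqref{pstar}, $p^\star/b$ is non-increasing on $(0,\infty)$. Hence, for $1\le j\le r$, $J=(z_j-\epsilon,z_j)$ and $J'=(z_j,z_j+\epsilon)$ with $\epsilon$ small,
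\[
\frac{\IP(\Ws\in J)}{\int_Jb}\ge\frac{\IP(\Ws\in J')}{\int_{J'}b}.
\]
Letting $N\to\infty$ and then $\epsilon\to0$ gives $w_j\ge w_{j-1}$.
\end{proof}

\subsection{Exact asymptotics}

In this section $D_N=O(1)$, and constants may also depend on $\sup_ND_N$ and on $\alpha$. Corollary \ref{cor:all} gives
\begin{equation}\label{rigid}
|\nu(t)-T(t)|\le C\ \text{ for all }t,\qquad|T(x_n)-n|\le C\ \text{ for all }n .
\end{equation}
In particular $x_1\to\infty$, and $T$ changes by at most $C$ across a gap. Since $T'=-Np$ and $p$ decreases on $[L,\infty)$, \eqref{hazard} shows that every gap $J$ satisfies
\begin{equation}\label{gap}
|J\cap[L,t]|\le\frac C{Np(t)}\le\frac C{t\,T(t)},\qquad t\ge L .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
We show by induction on $n$ that $x_1(x_n-x_{n+1})\to1/n$. Note that $b(y)/b(x_1)\to1$ uniformly for $|y-x_1|\le1$. If the claim holds for all smaller indices, then $S_n\sim nx_1/b(x_1)$ by \eqref{rec2}. The claim for $n$ then follows from $\int_{x_{n+1}}^{x_n}b=1/S_n$.

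Since $-T'(x)/T(x)\sim x$ as $x\to\infty$, we deduce that $T(x_n)/T(x_1)\to e^{\psi(n)+\gamma}$. By \eqref{rigid}, every limit point of $T(x_1)$ lies between $(n-C)e^{-\psi(n)-\gamma}$ and $(n+C)e^{-\psi(n)-\gamma}$, for every $n$. As $e^{\psi(n)}\sim n$, this forces $T(x_1)\to e^{-\gamma}$. The estimate for $x_1$ follows from $\mu(x,\infty)\asymp x^{\beta-1}e^{-x^2/2}$.
\end{proof}

Let $D(t)$ be the function that is affine in $F_j(t)$ on each $I_j$, with $D(0)=D(\infty)=0$ and
\[
D(z_j)=\tfrac12+(N-1)\IP(\Ws>z_j)-T(z_j),\qquad1\le j\le r .
\]
Then $\sup|D|=D_N$. The Lipschitz constant of $D$ and the integral $\int_0^\infty|D|$ are both $O(1)$. The next lemma shows that the sawtooth and $D$ account for essentially all of the error.

\begin{lemma}\label{lem:A}
For $0<t<x_1$, write $\nu(t)-T(t)=\eta(t)+D(t)+A(t)$. For large $N$,
\begin{equation}\label{Abound}
|A(t)|\le\frac C{(1+t)^2}+\frac C{T(t)} .
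\end{equation}
Moreover, $\sup_{0<t\le M}|A(t)|\to0$ for every fixed $M$.
\end{lemma}

\begin{proof}
By right-continuity, we may assume that $t$ is not a node. Multiply \eqref{key} by $(N-1)/2$ and use \eqref{count}. With $Y\sim\mu_{\hat w}$, this gives
\[
(N-1)\{\IP(\Ws>t)-\IP(Y>t)\}=\int_0^{x_1}G_t'\eta\,dx+\tfrac12G_t(x_1).
\]
Comparing values at the endpoints of each $I_j$, we also have
\[
\tfrac12+(N-1)\IP(Y>t)-T(t)=D(t)+\tfrac12F_0(t)1_{t\in I_0}.
\]
For large $N$ we have $x_1>L$, so $G_t(x_1)=-F_0(t)v_0(x_1)1_{t\in I_0}$. Combining these identities with \eqref{count},
\begin{equation}\label{Aformula}
A(t)=\int_0^{x_1}G_t'\eta\,dx+\tfrac12F_0(t)\big(1-v_0(x_1)\big)1_{t\in I_0}.
\end{equation}
The last term is $O(x_1^{-2})$ by \eqref{tail}, and the integral is bounded by \eqref{schur}. So it suffices to prove \eqref{Abound} when $t\ge2L$ and $T(t)\ge1$.

By \eqref{Gbound}, the ranges $x<t/2$ and $x>t$ contribute $O(t^{-2})$ to the integral. On $[t/2,t]$ we have $G_t'=-\bar F_0(t)(g-v_0')$, and the term with $v_0'$ also contributes $O(t^{-2})$. It remains to bound $\bar F_0(t)\int_{t/2}^tg\eta$.

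The logarithmic derivative of $g/b$ is $O(t)$ on $[t/2,t]$. By \eqref{gap}, $g/b$ therefore varies by a factor $1+O(1/T(t))$ on each gap $J\subset[t/2,t]$. So \eqref{saw} gives
\[
\Big|\int_Jg\eta\Big|\le\frac C{T(t)}\int_Jg .
\]
Since $\bar F_0(t)\int_{t/2}^tg\le v_0(t)\le C$, these gaps contribute $O(1/T(t))$ in total. At most two gaps are cut by the endpoints of $[t/2,t]$. They contribute $O(1/T(t))$ too, by \eqref{gap} and the bound $\bar F_0(t)g(x)\le Ct$. This proves \eqref{Abound}.

For the last claim, note that the gaps shrink uniformly on compact sets, by \eqref{rigid}. So \eqref{saw} gives $\int\eta b\chi\to0$ for each continuous $\chi$ with compact support in $(0,\infty)$. Such functions $b\chi$ are dense in $L^1(0,\infty)$, and $|\eta|\le1/2$. Hence $\int\eta f\to0$ uniformly over $f$ in any compact subset of $L^1(0,\infty)$.

Put $G_t=0$ when $t$ is $0$ or a node. By the formula for $G_t$, \eqref{Gbound} and dominated convergence, the map $t\mapsto G_t'$ is continuous from $[0,M]$ to $L^1(0,\infty)$. Its range is therefore compact, and \eqref{Aformula} completes the proof.
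\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b) and \eqref{lower}]
By symmetry, $N\dw(\PN,\mu)=2\int_0^\infty|\nu-T|$. Part (a) and \eqref{hazard} show that $\int_{x_1}^\infty T$ and $\int_0^{x_1}1/T$ are bounded. So Lemma \ref{lem:A} gives
\[
N\dw(\PN,\mu)=2\int_0^{x_1}|\eta|+O(1).
\]
By (a) and \eqref{rigid}, $T(x_n)\ge n/C$. If the $n$th gap $J_n$ lies in $[L,\infty)$, then $|J_n|\le C/n$ by \eqref{gap}. The function $b$ varies by a factor $1+O(|J_n|)$ on $J_n$, so \eqref{saw} gives $\int_{J_n}|\eta|=|J_n|/4+O(n^{-2})$. The rest of $[0,x_1]$ has bounded length. Thus $N\dw(\PN,\mu)=x_1/2+O(1)$, and (b) follows from (a).

For \eqref{lower}, observe that $N\mathbb Q_N(t,\infty)$ is always an integer. Hence
\[
N\dw(\mathbb Q_N,\mu)\ge2\int_0^\infty\operatorname{dist}(T(t),\mathbb Z)\,dt .
\]
Let $\tau=T^{-1}$ on $(0,N)$. Suppose that $n\ge1$ and $J=[\tau(n+1),\tau(n)]\subset[L,\infty)$. By \eqref{hazard}, $|J|\le C/(n\tau(n))$, so $p$ varies by a factor $1+O(1/n)$ on $J$. It follows that $\int_J\operatorname{dist}(T,\mathbb Z)=|J|/4+O(n^{-2})$. Summing over $n$ gives the lower bound $\tau(1)/2-C$, and $\tau(1)=\sqrt{2\log N}+o(1)$.
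\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
We have $N\dk(\PN,\mu)=\sup_{t\ge0}|\nu(t)-T(t)|$. We first check that
\begin{equation}\label{digamma}
\tfrac12<e^{\psi(n)}-(n-1)\le e^{-\gamma},\qquad n\ge1 .
\end{equation}
For $n=1$ there is equality on the right. For $n\ge2$,
\[
0<\psi(n)-\log(n-\tfrac12)=\sum_{i\ge n}\Big(\log\frac{i+\frac12}{i-\frac12}-\frac1i\Big)\le\sum_{i\ge n}\frac1{12(i^3-i)}=\frac1{24n(n-1)}.
\]
So $0<e^{\psi(n)}-(n-\frac12)<0.04<e^{-\gamma}-\frac12$, which proves \eqref{digamma}.

Fix an integer $K\ge1$. By (a) and \eqref{digamma}, $\sup_{t\ge x_K}|\nu-T|\to e^{-\gamma}$. Applying Lemma \ref{lem:A} on $(0,M]$ and on $(M,x_K)$, and then letting $M\to\infty$, we get
\[
\sup_{0\le t<x_K}|\nu-T|\le\tfrac12+D_N+C/K+o(1).
\]
For the reverse inequality, choose a node $z$ with $|D(z)|=D_N$, or take $z=1$ if $r=0$. On the gap containing $z$ we have $D=D(z)+o(1)$ and $A=o(1)$, while $\eta$ takes every value in $[-\frac12,\frac12)$. So the same supremum is at least $\frac12+D_N-o(1)$. Letting $K\to\infty$ proves (c).
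\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(d)]
By symmetry,
\[
d_\alpha(\PN,\mu)^\alpha=\frac2N\int_0^{N/2}|x_{\lceil s\rceil}-\tau(s)|^\alpha\,ds .
\]
In view of (a), it suffices to show that $x_1^\alpha$ times this integral tends to $c_\alpha$. Note that $c_\alpha<\infty$, because $\log s-\psi(\lceil s\rceil)=O(1/s)$ for large $s$. We split the range at a large constant $K$ and at $\sqrt N$.

For fixed $s$, part (a) and $-T'(x)/T(x)\sim x$ give $x_1(x_{\lceil s\rceil}-\tau(s))\to\log s-\psi(\lceil s\rceil)$. On $(0,K]$, \eqref{hazard} bounds the left side in absolute value by $4|\log s-\log T(x_{\lceil s\rceil})|$. So dominated convergence applies on this range.

For $s>K$, \eqref{rigid} places both $x_{\lceil s\rceil}$ and $\tau(s)$ in the interval $[\tau(s+C),\tau(s-C)]$. Let $\ell(s)$ be its length. If $s\le\sqrt N$, the interval lies to the right of $x_1/2$, and \eqref{hazard} gives $\ell(s)\le C/(sx_1)$. After scaling by $x_1^\alpha$, this range contributes $O(K^{1-\alpha})$.

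If $s>\sqrt N$, then $\ell(s)\le CN^{-c}$ for some $c>0$. This follows from \eqref{hazard} on $[L,\infty)$, and from the fact that $p$ has only zeros of finite order on $[-L,L]$. Also $\int_{\sqrt N}^{N/2}\ell(s)\,ds\le Cx_1$, by telescoping. So this range contributes $O(x_1^{\alpha+1}N^{-c(\alpha-1)})=o(1)$. Letting $K\to\infty$ proves the asymptotic formula.

Finally, summation by parts with $\psi(n+1)=\psi(n)+1/n$ gives, for integers $M\ge1$,
\[
\int_0^M\big(\log s-\psi(\lceil s\rceil)\big)^2ds=M\big(\log M-\psi(M+1)\big)^2+2\log\frac{M!\,e^M}{M^M}-\sum_{n=1}^M\frac1n .
\]
By Stirling's formula, the right side tends to $\log2\pi-\gamma$.
\end{proof}

\subsection{Comparing energies}\label{sec:ham}

\begin{proof}[Proof of Proposition \ref{prop:ham}]
Let $z=z_r$ be the smallest positive zero of $\He_k$. Hermite's equation $\He_k''-x\He_k'+k\He_k=0$ fixes the ratio of the two lowest non-zero coefficients of $\He_k$. It shows that $\sum_{j=1}^rz_j^{-2}$ equals $r$ for even $k$ and $r/3$ for odd $k$. In particular, $z^2\le3$. For $\theta\in\{0,1\}$, let $Z_\theta$ have density proportional to $b(x)e^{-\theta x^2/2}$ on $(0,z)$, and put $a_\theta=\IE Z_\theta^2$.

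Consider the configuration in which the values $B(x_n)$ are equally spaced from $B(z)$ to $B(-z)$. Then $S_n=S_{n-1}$ for $1<n<N$, and $b(x_1)=b(x_N)=0$. So the second sum in the definition of $H_b$ vanishes, and
\[
H_N^{\min}\le(a_0+o(1))N,\qquad a_0\le3 .
\]
A configuration with $H_b\le H_N^{\min}+o(N)$ thus has empirical second moment at most $3+o(1)$. The second moment of $\mu$ is $2k+1\ge5$, and second moments are lower semicontinuous under weak convergence. This proves the last claim.

By \eqref{rec2}, a solution has $H_b(\bx)=2\sum_nx_n^2$. For every weight vector $w$, the mean of $\min(x^2,z^2)$ under $\mu_w$ is at least $a_1$. So Corollary \ref{cor:all} gives $H_b(\bx)\ge2a_1N-C$.

It remains to show that $a_0\le\frac74a_1$, since $7/8<0.9$. On $(0,z^2)$, the density of $Z_\theta^2$ is proportional to
\[
y^{\pm1/2}e^{-\Psi(y)-\theta y/2},\qquad\Psi(y)=-2\sum_{j=1}^r\log(1-y/z_j^2),
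\]
where the sign depends only on the parity of $k$. The function $\Psi'$ is increasing, and $\Psi'(0)\ge2/3$. Consider the ratio of the density of $\frac47Z_0^2$ to that of $Z_1^2$. On $(0,\frac47z^2)$ its logarithmic derivative is
\[
-\tfrac74\Psi'(\tfrac74y)+\Psi'(y)+\tfrac12\le-\tfrac34\cdot\tfrac23+\tfrac12=0 ,
\]
and beyond that interval the ratio is zero. So the ratio is non-increasing, and $\frac47Z_0^2$ is stochastically smaller than $Z_1^2$. Taking expectations completes the proof.
\end{proof}

\end{document}
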